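\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\zs}{\zeta_{\mathfrak s}}
\newcommand{\Ds}{\mathcal D_{\mathfrak s}}
\newcommand{\per}{\mathbf p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Tube formulas and nonreal complex dimensions]{Tube formulas and nonreal complex dimensions of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

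\begin{abstract}
We prove a pointwise tube formula for every self-similar set in $\R^d$ that satisfies the open set condition and has dimension $D<d$. The volume of the $\e$-neighbourhood is a sum of residues over complex dimensions, with a power-saving error term. No tiling is needed, and hence no hypothesis on a generator. We then show that infinitely many oscillating terms of leading order are nonzero for planar lattice sets that are totally disconnected or of finite type, apart from one-dimensional subsets of a line. This proves Lapidus's conjecture on Minkowski measurability for these two classes, and settles measurability for all planar self-similar sets with the open set condition and $D\le1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

This paper gives a tube formula for general self-similar sets, and shows for large classes of them that its oscillating terms do not vanish. By a tube formula for a compact set $F\subset\R^d$ we mean an expansion of
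\[
V(\e)=V_F(\e)=\vol_d\{x:\dist(x,F)\le\e\}.
\]
The model is Steiner's theorem, by which $V$ is a polynomial when $F$ is convex.

Let $F$ be the attractor of similarities $\Phi_1,\dots,\Phi_J$ with ratios $r_j$ that satisfy the open set condition. The \emph{scaling zeta function} is
\[
\zs(s)=\Big(1-\sum_j r_j^s\Big)^{-1}.
\]
Its poles form the set $\Ds$ of \emph{scaling complex dimensions}, and the only real pole is the dimension $D$ of $F$. Lapidus and Pearse \cite[Thms.~7.4 and 8.3]{LP} studied a tiling of the complement of $F$ in its convex hull by copies of a generator $G$. They wrote the inner tube volume of the tiling as the distributional sum of the residues of
\begin{equation}\label{eq:LP}
\e^{d-s}\zs(s)\sum_{k=0}^d\frac{g^{s-k}}{s-k}\,\kappa_k .
\end{equation}
There are two restrictions. First, $G$ must be \emph{monophase}: up to its inradius $g$, its inner tube volume is a polynomial $\sum_{k<d}\kappa_k\e^{d-k}$ (and $\kappa_d=-\vol_dG$). Second, the formula describes $F$ itself only when the boundary of the tiled region lies in $F$ \cite{PW}. This excludes the Koch curve and, for $d\ge2$, all totally disconnected sets.

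Lapidus, Pearse and Winter \cite{LPW} made the formula pointwise and allowed arbitrary generators. Some of their coefficients then depend on $\e$, and the second restriction remains. The formulas of Lapidus, Radunovi\'c and \v Zubrini\'c \cite{LRZ} apply to any compact set whose zeta function is known to continue meromorphically with controlled growth. Hoffer \cite{Ho} obtains such formulas for self-similar sets under further separation hypotheses.

\subsubsection*{The main results}
Our first result has neither restriction. The precise form is Theorem~\ref{thm:tube}.

\begin{theorem}\label{thm:A}
Assume the open set condition and $D<d$. There are a number $\alpha<D$, a window $W\supset\{\Re s\ge\alpha\}$ and a function $H$ holomorphic near $W$ such that, pointwise for $0<\e\le1$,
\[
V(\e)=\sum_{\omega\in\Ds\cap W}\res\Big(\frac{\e^{d-s}}{d-s}\,\zs(s)H(s);\omega\Big)+O(\e^{d-\alpha}).
\]
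If the sets $\Phi_jF$ are disjoint, the formula holds for small $\e$ with $W=\mathbb C$ and no error term.
\end{theorem}

The system is \emph{lattice} if $r_j=r^{k_j}$ for some $r\in(0,1)$ and positive integers $k_j$ with greatest common divisor $1$. Put $\per=2\pi/\log(1/r)$. The formula then reads
\begin{equation}\label{eq:lattice}
V(\e)=V_\infty(\e)+O(\e^{d-\alpha}),\qquad
V_\infty(\e)=\sum_{n\in\Z}c_n\e^{d-D-in\per},\qquad c_n=O(n^{-2}).
\end{equation}
The set $F$ is \emph{Minkowski measurable} if $\e^{D-d}V(\e)$ has a positive finite limit as $\e\to0$. In \eqref{eq:lattice} this happens exactly when $c_n=0$ for all $n\ne0$.

Lapidus \cite[Conj.~3]{La} conjectured that measurability is equivalent to the system being nonlattice; see \cite{KPW} for the formulation for all noninteger $D$. Gatzouras \cite{Ga} proved that nonlattice sets are measurable. The converse on the line was completed by Kombrink and Winter \cite{KW}. For $d\ge2$ it was treated for monophase generators in \cite[Cor.~8.5]{LP} and \cite{LPW2}, and proved by Kombrink, Pearse and Winter \cite{KPW} when the tube volume in a generator is piecewise polynomial. Beyond this, Freiberg and Lippold \cite{FL1,FL2} have recently treated planar Cantor dusts and $n$-flake dusts, under restrictions on the ratio.

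\begin{theorem}\label{thm:B}
Let $F\subset\R^2$ be the attractor of a lattice system with the open set condition and $D<2$. If $D=1$, assume that $F$ is not contained in a line. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $F$ is totally disconnected. This is automatic if $D\le1$, or if the sets $\Phi_jF$ are disjoint.
\item[(b)] The system is of finite type (Definition~\ref{def:ft}).
\item[(c)] The open set condition holds with a bounded open set whose boundary is a finite union of segments contained in $F$.
\end{enumerate}
Then $V_\infty$ is not real analytic. In particular, infinitely many $c_n$ are nonzero, and $F$ is not Minkowski measurable.
\end{theorem}

The excluded sets, with $D=2$ or with $D=1$ inside a line, are measurable \cite[Thm.~1.1(i)]{KPW}. So in the plane they are the only measurable lattice sets of integer dimension, as suggested in \cite[Rem.~1.2]{KPW}. Theorem~\ref{thm:neck} gives a criterion valid in every $\R^d$. We do not prove the full conjecture; \S\ref{sec:remarks} describes what remains.

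\subsubsection*{Strategy}
As in \cite{DKOU,Ho}, the tube formula comes from the Mellin transform of a scaling equation. The growth estimate that this requires follows from the convexity of $|x|^2-\dist(x,F)^2$.

The idea of disproving measurability by finding a singularity of the tube volume appears in \cite{KPW,KW,FL2}. For a general set the difficulty is that infinitely many singularities are superimposed and might cancel. We use positivity to prevent this. A narrowest passage between two parts of $F$ produces a singularity of a fixed sign, and this gives (a). For (b) and (c) we follow the corners on the boundary of the $\e$-neighbourhood. If $V_\infty$ were analytic, corners could not merge. The higher derivatives of $V_\infty$ would then yield the moments of a positive measure with unbounded support, which is incompatible with the scaling law of $V_\infty$.

\subsubsection*{Outline}
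\S\ref{sec:system} fixes notation, \S\ref{sec:zeta} constructs $H$, and \S\ref{sec:tube} proves the tube formula. \S\ref{sec:necks} and \S\ref{sec:corners} give two criteria for nonvanishing. Theorem~\ref{thm:B} is deduced in \S\ref{sec:cons}, which also contains examples. Appendix~\ref{app} proves two lemmas on arcs in self-similar sets.

\section{The self-similar system}\label{sec:system}

Throughout, $J\ge2$, the open set condition holds, and $D<d$. By Schief's theorem \cite{Sc} we may fix a bounded open set $O$ that meets $F$ and whose images $\Phi_jO$ are disjoint subsets of $O$. Then $F\subset\overline O$. The letters $c$ and $C$ denote positive constants that may change from line to line.

For a word $w=w_1\dots w_k$ let $\Phi_w=\Phi_{w_1}\circ\dots\circ\Phi_{w_k}$, with ratio $r_w$, and put $F_w=\Phi_wF$ and $O_w=\Phi_wO$. For $0<\rho\le1$ let $\W(\rho)$ consist of the words with $r_w\le\rho$ whose proper prefixes have ratio greater than $\rho$. We use the following standard facts \cite{Hu}. One has $\#\W(\rho)\asymp\rho^{-D}$, and a ball of radius $R\rho$ meets at most $C_R$ of the pieces $F_w$ with $w\in\W(\rho)$. Hence $V(\e)\asymp\e^{d-D}$ for $\e\le1$. Also $0<\mathcal H^D(F)<\infty$.

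For a nonempty compact set $X$, let $\delta_X(x)=\dist(x,X)$ and let $\Pi_X(x)$ be the set of points of $X$ nearest to $x$. We omit the subscript when $X=F$.

\begin{defn}
A point $x\notin F$ is \emph{inner} if the closed ball $B_x=\overline B(x,\delta(x))$ lies in $O$. The inner points form an open set $\Omega$.
\end{defn}

If $v\ne w$ have the same length, then $F_v\subset\overline{O_v}$ misses $O_w$. Thus $F\cap O_w=\Phi_w(F\cap O)$, and
\begin{equation}\label{eq:copy}
B_{\Phi_wx}=\Phi_wB_x,\qquad \Pi(\Phi_wx)=\Phi_w\Pi(x)\qquad(x\in\Omega).
\end{equation}
Conversely, $B_y\subset O_w$ with $y\notin F$ implies $y\in\Phi_w\Omega$. The next lemma is a familiar step in renewal arguments; compare \cite{Ga}.

\begin{lemma}\label{lem:bdry}
There is $D'\in[0,D)$ such that, for $0<\rho\le1$, the set $\{z\in F:\dist(z,O^c)\le\rho\}$ is covered by $C\rho^{-D'}$ balls of radius $\rho$.
\end{lemma}

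\begin{proof}
Choose a word $u$ of length $k\ge1$ with $F_u\subset O$, and put $\eta=\dist(F_u,O^c)$. Define $D'$ by $\sum_{|v|=k,\,v\ne u}r_v^{D'}=1$. Points of $F_{vu}$ have distance at least $r_v\eta$ from $O^c$. Read an address of $z$ in blocks of length $k$, and stop when the ratio is at most $\rho/\eta$. If $\dist(z,O^c)\le\rho$, no block read equals $u$. The stopped words $v$ without this block satisfy $\sum r_v^{D'}=1$ and $r_v\asymp\rho$, so there are $O(\rho^{-D'})$ of them.
\end{proof}

We fix any $D'$ with this property. In the lattice case let $N_n$ be the number of words with $r_w=r^n$. The corresponding sets $O_w$ are disjoint. Since $N_n=\sum_jN_{n-k_j}$ for $n\ge1$, the discrete renewal theorem gives
\begin{equation}\label{eq:renewal}
r^{nD}N_n\longrightarrow a:=\Big(\sum_jk_jr_j^D\Big)^{-1}>0 .
\end{equation}

\begin{defn}\label{def:ft}
A lattice system is of \emph{finite type} if there are only finitely many maps $\Phi_u^{-1}\Phi_v$ with $u,v\in\W(r^n)$ for some $n\ge0$ and $F_u\cap F_v\neq\emptyset$.
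\end{defn}

\section{Measures and zeta functions}\label{sec:zeta}

\subsection{A positive measure}
For compact $X$ the function
\[
\phi_X(x)=\tfrac12\big(|x|^2-\delta_X(x)^2\big)=\max_{p\in X}\big(x\cdot p-\tfrac12|p|^2\big)
\]
is convex, so $\mu_X=\Delta\phi_X$ is a positive measure. For Lipschitz $u$ with compact support, integration by parts gives
\begin{equation}\label{eq:parts}
\int u\,d\mu_X=\int\big(d\cdot u+\delta_X\nabla\delta_X\cdot\nabla u\big)\,dx .
\end{equation}
Recall that $|\nabla\delta_X|=1$ almost everywhere off $X$. Taking a bump function for $u$ shows that $\mu_X(B)\le C\rho^d$ whenever $B$ is a ball of radius $\rho$ on which $\delta_X\le4\rho$.

\begin{lemma}\label{lem:decay}
Let $g$ be supported in a ball of radius $\rho$ and $b$ in $[\rho/2,2\rho]$, both smooth, with $|g|+\rho|\nabla g|+|b|+\rho|b'|\le M$. Then, with $\sigma=\Re s$,
\[
\Big|\int g\,b(\delta_X)\,\delta_X^{s-d}\,dx\Big|\le C_{d,M}\,\frac{2^{|\sigma|}\rho^{\sigma}}{1+|s|}.
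\]
\end{lemma}

\begin{proof}
Let $u$ be the integrand, which we may assume is not identically zero. By \eqref{eq:parts},
\[
s\int u\,dx=\int u\,d\mu_X-\int\big(b(\delta_X)\nabla\delta_X\cdot\nabla g+g\,b'(\delta_X)\big)\delta_X^{s-d+1}\,dx .
\]
Both terms on the right are $O(2^{|\sigma|}\rho^\sigma)$, and so is $\int|u|\,dx$.
\end{proof}

\subsection{The tubular zeta function}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\Re s>D$ put
\[
Z(s)=\int\delta^{s-d}\chi(\delta)\,dx,\qquad H(s)=\frac{Z(s)}{\zs(s)},\qquad
\zeta_F(\e,s)=\frac{\e^{d-s}}{d-s}\,\zs(s)H(s).
\]
Here $Z$ is a smoothed form of the distance zeta function of \cite{LRZ}. Changing $\chi$ changes $Z$ by an entire function, so it does not affect the residues below.

\begin{prop}\label{prop:H}
The function $H$ is holomorphic for $\Re s>D'$, and $H(s)=O((1+|s|)^{-1})$ in every closed vertical strip of finite width in this half-plane. If the sets $F_j$ are disjoint, then $H$ is entire and $|H(s)|\le CA^{|\Re s|}/(1+|s|)$ for some $A>1$.
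\end{prop}

\begin{proof}
Write $\delta_j=\delta_{F_j}$, so that $\delta=\min_j\delta_j$. By scaling,
\[
H(s)=\int\Big(\delta^{s-d}\chi(\delta)-\sum_j\delta_j^{s-d}\chi(\delta_j/r_j)\Big)dx .
\]
Let $\beta(t)=\chi(t)-\chi(2t)$ and let $\rho$ run through $2,1,\frac12,\dots$, so that $\sum_\rho\beta(t/\rho)=1$ on $(0,2]$. Inserting the factors $\beta(\delta/\rho)$ and $\beta(\delta_j/\rho)$ into the respective terms gives $H=\sum_\rho H_\rho$, with each $H_\rho$ entire.

If $2\rho\le\min r_j$, the integrand of $H_\rho$ is $f(\delta)-\sum_jf(\delta_j)$, where $f(t)=t^{s-d}\beta(t/\rho)$. It vanishes at $x$ unless $\delta_i(x),\delta_j(x)\le2\rho$ for some $i\ne j$. As $F_j$ misses $O_i$, such an $x$ is within $2\rho$ of a point $z\in F_i$ with $\dist(z,O_i^c)\le4\rho$. By Lemma~\ref{lem:bdry}, the integrand is supported in $O(\rho^{-D'})$ balls of radius $\rho$. This is trivially true for the finitely many larger $\rho$. A smooth partition of unity at scale $\rho$ and Lemma~\ref{lem:decay} now give
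\[
|H_\rho(s)|\le C\,2^{|\sigma|}\rho^{\sigma-D'}/(1+|s|).
\]
Sum over $\rho$. If the $F_j$ are disjoint, only finitely many $H_\rho$ are nonzero.
\end{proof}

\section{The tube formula}\label{sec:tube}

\subsection{Statement}

\begin{theorem}\label{thm:tube}
Let $D'<\alpha<D$. There are a set $W$ with $\{\Re s\ge\alpha\}\subset W\subset\{\Re s>D'\}$ and numbers $T_n\in[n,n+\frac12]$, $n\in\Z$, such that for every $0<\e\le1$
\[
V(\e)=\lim_{n\to\infty}\sum_{\substack{\omega\in\Ds\cap W\\T_{-n}<\Im\omega<T_n}}\res\big(\zeta_F(\e,s);\omega\big)+\mathcal R(\e),\qquad|\mathcal R(\e)|\le C\e^{d-\alpha}.
\]
If the sets $F_j$ are disjoint, then for small $\e$ this holds with $W=\mathbb C$ and $\mathcal R=0$.
\end{theorem}

\subsection{Proof}
The function $U(\e)=\int_{\{\delta\le\e\}}\chi(\delta)\,dx$ is continuous and equals $V(\e)$ for $\e\le1$. By Fubini's theorem, $\int_0^\infty U(\e)\e^{s-d-1}d\e=Z(s)/(d-s)$ for $D<\Re s<d$. By Proposition~\ref{prop:H} this is integrable on each line $\Re s=\sigma^*$ in that strip. Mellin inversion gives
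\[
V(\e)=\frac1{2\pi i}\int_{\Re s=\sigma^*}\zeta_F(\e,s)\,ds\qquad(0<\e\le1).
\]

The zeros of $h=1/\zs$ lie in a vertical strip. The vertical translates of $h$ form a normal family, and no limit is identically zero, because $h\to1$ uniformly as $\Re s\to\infty$. By Hurwitz's theorem, a horizontal strip of height $3$ contains a bounded number of zeros. For the same reason, in any vertical strip of finite width, $|h|$ is bounded below at distance at least $\eta$ from the zeros, for each $\eta>0$.

Fix $\alpha'\in(D',\alpha)$. For small $\eta$ we can therefore choose $T_n\in[n,n+\frac12]$ and $\sigma_n\in(\alpha',\alpha)$ so that the lines $\Im s=T_n$ and the segments $\sigma_n+i[T_n,T_{n+1}]$ have distance at least $\eta$ from the zeros. Join these segments horizontally to form a contour $S$, and let $W$ be the region to its right.

On $S$, and on the horizontal segments from $S$ to $\Re s=\sigma^*$ at heights $T_n$, we have $|\zeta_F(\e,s)|\le C\e^{d-\Re s}(1+|s|)^{-2}$. The residue theorem gives the formula, with
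\[
\mathcal R(\e)=\frac1{2\pi i}\int_S\zeta_F(\e,s)\,ds=O(\e^{d-\alpha}).
\]
If the $F_j$ are disjoint, replace $S$ by the line $\Re s=-m$. For large $m$ we have $|h|\ge1$ there, so the integral is $O((A\e)^m)$. It tends to $0$ when $\e<1/A$. \qed

\subsection{The lattice case}
Here $h$ is a polynomial in $r^s$, so its zeros lie on finitely many vertical lines. The zeros with real part $D$ are the points $D+in\per$, and $h'$ takes the value $h'(D)>0$ at each of them. Taking $\alpha'$ and $\alpha$ close to $D$ gives \eqref{eq:lattice}, with
\[
c_n=\frac{H(D+in\per)}{h'(D)\,(d-D-in\per)}=O(n^{-2}).
\]
In particular, locally uniformly on $(0,\infty)$,
\begin{equation}\label{eq:Vn}
V_n(t):=r^{n(D-d)}V(r^nt)\longrightarrow V_\infty(t)>0,\qquad V_\infty(rt)=r^{d-D}V_\infty(t).
\end{equation}

\begin{remark}
For a monophase generator $G$, the sum in \eqref{eq:LP} equals $(d-s)^{-1}\int_G\dist(x,\partial G)^{s-d}dx$. Thus $H(s)/(d-s)$ takes over the role of that sum when there is no generator.
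\end{remark}

From now on the system is lattice.

\section{Necks}\label{sec:necks}

\begin{defn}
An inner point $x$ with $\delta(x)=t$ is a \emph{neck of radius $t$} if, for some $\eta>0$, the set $F\cap\overline B(x,t+\eta)$ is the union of two compact sets $A$ and $A'$ that both meet $B_x$ and satisfy $\dist(A,A')=2t$.
\end{defn}

\begin{theorem}\label{thm:neck}
Suppose that $V_\infty$ is of class $C^2$, as it is when $F$ is Minkowski measurable. If $d\le2$, there are no necks. If $d\ge3$, the necks of any given radius form a set of finite $\mathcal H^{d-3}$-measure.
\end{theorem}

\begin{proof}
We first bound $\mu_F$ from above. Let $0\le f\in C_c^\infty(0,\infty)$. By \eqref{eq:parts} and \eqref{eq:Vn},
\[
r^{n(D-d)}\int f(\delta/r^n)\,d\mu_F=\int(d\cdot f+tf')\,dV_n\longrightarrow\int f\,\big((d-1)V_\infty'-tV_\infty''\big)\,dt .
\]
Restrict the integral on the left to the disjoint sets $\Phi_w\Omega$ with $r_w=r^n$. By \eqref{eq:copy}, the left side is at least $r^{nD}N_n\int_\Omega f(\delta)\,d\mu_F$. So for fixed $t>0$, \eqref{eq:renewal} gives
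\begin{equation}\label{eq:upper}
\mu_F\big(\Omega\cap\{|\delta-t|\le h\}\big)\le Ch\qquad(0<h<t/4).
\end{equation}

Next we bound $\mu_F$ from below near a neck. Let $E_\eta$ be the set of necks $x$ of radius $t$ for which $\eta$ is admissible in the definition and $\overline B(x,t+\eta)\subset O$. As $\eta\downarrow0$ these sets increase to the set of all necks of radius $t$. Let $x\in E_\eta$. Points of $A\cap B_x$ and $A'\cap B_x$ must be antipodal, so we may choose coordinates with $x=0$, $te_d\in A$ and $-te_d\in A'$. Points $y$ with $|y|<\min(\eta,t)/2$ are inner, and there
\[
\delta=\min(\delta_A,\delta_{A'}),\qquad\delta_A+\delta_{A'}\ge2t .
\]

Let $\rho$ be small in terms of $\eta$ and $t$, put $h=\rho^2/t$, and let $y'\in\R^{d-1}$ with $|y'|\le\rho$. Then $\delta_A(y',h)<t$ and $\delta_{A'}(y',-h)<t$. Hence $\delta_A=\delta_{A'}\ge t$ at some point $(y',u_0)$ with $|u_0|<h$. The convex function $\varphi(u)=\phi_F(y',u)+t^2/2$ satisfies
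\[
\varphi(u)\ge t|u|,\qquad\varphi(u_0)\le\tfrac12(\rho^2+h^2)\le th .
\]
Its slope therefore increases by at least $t$ across $[-3h,3h]$. Since $\Delta\phi_F\ge\partial_d^2\phi_F$, the cylinder $Q_x=\{|y'|\le\rho,\ |y_d|\le3h\}$ has $\mu_F(Q_x)\ge ct\rho^{d-1}$. Moreover $Q_x\subset\Omega\cap B(x,2\rho)$, and $|\delta-t|\le4h$ on $Q_x$.

By \eqref{eq:upper}, a $4\rho$-separated subset of $E_\eta$ has at most $C\rho^{3-d}$ points, with $C$ independent of $\eta$. If $d\le2$, this forces $E_\eta=\emptyset$. If $d\ge3$, it bounds $\mathcal H^{d-3}(E_\eta)$ uniformly in $\eta$.
\end{proof}

\begin{lemma}\label{lem:td}
If $F$ is totally disconnected, it has a neck.
\end{lemma}

\begin{proof}
Choose $z\in F$ and $\rho>0$ with $B(z,2\rho)\subset O$. As $F$ has no isolated points, there is another point $z'\in F\cap B(z,\rho)$. Let $A\subset B(z,\rho)$ be open and closed in $F$, with $z\in A$ and $z'\notin A$. Let $p\in A$ and $q\in F\setminus A$ realize $2t=\dist(A,F\setminus A)<\rho$, and let $x$ be their midpoint. Every point of $F$ is at least $2t$ from $p$ or from $q$, so $\delta(x)=t$. Also $B_x\subset O$. Thus $x$ is a neck.
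\end{proof}

For $d=1$, these two statements give another proof of the theorem of \cite{KW}.

\section{Corners}\label{sec:corners}

In this section $d=2$. For $x\notin X$, let $2\theta_X(x)$ be the angle of the shortest arc of the circle $\partial B(x,\delta_X(x))$ that contains $\Pi_X(x)$. We call $x$ a \emph{corner} if $\theta_X(x)>0$, and \emph{critical} if $\theta_X(x)\ge\pi/2$. Limits of nearest points are nearest points, so $\theta_X(x)$ is upper semicontinuous in $(x,X)$, for the Hausdorff metric on $X$.

\begin{defn}
An open interval $I$ with compact closure in $(0,\infty)$ is \emph{regular} if there is $\theta_0<\pi/2$ such that $\theta(x)\le\theta_0$ whenever $\delta(x)\in r^n\overline I$ for some $n\ge0$.
\end{defn}

\begin{theorem}\label{thm:regular}
If $F$ has a regular interval and $D\ne1$, then $V_\infty$ is not real analytic.
\end{theorem}

The proof occupies the rest of the section.

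\subsection{The tube volume as a sum over corners}

\begin{lemma}\label{lem:local}
Let $X\subset\R^2$ be compact, $t>0$ and $\theta_1<\pi/2$.
\begin{enumerate}
\item[(i)] In any disc of radius $t$, the points with $\delta_X=t$ and $\theta_X\le\theta_1$ satisfy $\sum\theta_X(x)\le C(\theta_1)$.
\item[(ii)] Let $x_0$ be noncritical, with $\Pi_X(x_0)=\{p_0,q_0\}$ and $p_0\ne q_0$. For small $\eta$ and all nonempty compact sets $P\subset\overline B(p_0,\eta)$ and $Q\subset\overline B(q_0,\eta)$, the map $(\delta_P,\delta_Q)$ is bi-Lipschitz on $B(x_0,\eta)$, and its image contains a disc about its value at $x_0$. The Lipschitz constants and the radius of this disc do not depend on $P$ and $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assign to each corner $x$ the open triangle spanned by $x$ and its two extreme nearest points. Its area is $\frac12t^2\sin2\theta_X(x)$. For two such corners $x\ne x'$, the affine function $y\mapsto|x'-y|^2-|x-y|^2$ is positive on the first triangle and negative on the second. So the triangles are disjoint, and they lie in a disc of radius $2t$.

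(ii) The gradients of $\delta_P$ and $\delta_Q$ are within $O(\eta)$ of the unit vectors along $x_0-p_0$ and $x_0-q_0$, which are linearly independent. The map is thus a small Lipschitz perturbation of an invertible affine map.
\end{proof}

Put $\psi(\theta)=\tan\theta-\theta$ and
\[
K_X(t)=\sum_{\delta_X(x)=t}\psi(\theta_X(x)).
\]
Call $x$ a \emph{triple point} if it has at least three nearest points. For a noncritical triple point, choose a nearest point between the two extreme ones. It divides $\theta_X(x)$ into positive parts $\theta'$ and $\theta''$, and we put
\[
j(x)=\tan(\theta'+\theta'')-\tan\theta'-\tan\theta''>0 .
\]
We write $[t]$ for the unit mass at $t$. The identity in the next proposition is a version for compact sets of the formula of Fiala and Hartman for parallel curves \cite{Ha}.

\begin{prop}\label{prop:K}
Let $I$ be an open interval with compact closure in $(0,\infty)$, and suppose that $\theta_X\le\theta_0<\pi/2$ on $\{\delta_X\in\overline I\}$. Let $X$ be covered by $N$ discs of radius $\inf I$, and let $E$ be a finite set of triple points with $\delta_X\in I$. Then, as distributions on $I$,
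\[
V_X'''=-2K_X',\qquad K_X'\ge-\frac{C(\theta_0)N}{t}+\sum_{x\in E}j(x)\,[\delta_X(x)] .
\]
\end{prop}

\begin{proof}
Suppose first that $X$ is finite. Then $\{\delta_X=t\}$ consists of circular arcs, and $V_X'=t\Theta$, where $\Theta(t)$ is their total angle. Corners move along the edges of the Voronoi diagram. A corner with two nearest points $p,q$ has $\sin\theta=|p-q|/2t$, so $d\theta/dt=-\tan\theta/t$. Each of the two arcs that end there loses angle at the rate $\tan\theta/t$.

There are no critical points, so the only other event occurs at a Voronoi vertex. If its nearest points are $p_0,\dots,p_l$ in order, the $l$ corners belonging to consecutive pairs merge into one corner belonging to $p_0,p_l$, and their angles add. Hence $\Theta-2\sum\theta$ is constant on $I$, and
\[
V_X''=\Theta-2\sum\tan\theta=\text{const}-2K_X .
\]
Between mergers, $K_X'=-t^{-1}\sum\tan^3\theta\ge-CN/t$ by Lemma~\ref{lem:local}(i). Since $\tan$ is superadditive, each merger makes $K_X$ jump upwards, and the merger at $x\in E$ contributes at least $j(x)$. This proves the finite case.

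In general, choose finite sets $X_k\subset X$ that converge to $X$ and contain the three nearest points used for each $x\in E$. By semicontinuity the finite case applies for large $k$, with a slightly larger $\theta_0$. We have $V_{X_k}\to V_X$, and the $K_{X_k}$ are uniformly bounded. It remains to show that $K_{X_k}(t)\to K_X(t)$ for almost every $t$.

For distinct points $x$, the convex hulls of the sets $\Pi_X(x)$ have disjoint interiors. So there are only countably many triple points, and we may assume that none has $\delta_X=t$. Let $x_0$ be a corner of $X$ at distance $t$. Apply Lemma~\ref{lem:local}(ii) to the parts $P,Q$ of $X_k$ near $p_0,q_0$. For large $k$ there is exactly one point near $x_0$ with $\delta_P=\delta_Q=t$. It is a corner of $X_k$, it tends to $x_0$, and its angle tends to $\theta_X(x_0)$.

Conversely, consider corners of $X_k$ at distance $t$ with angles at least $\tau>0$. Along a subsequence they converge to a corner of $X$, and their extreme nearest points converge to its two nearest points. So they are eventually the corners just found. Finally, corners with angle below $\tau$ contribute $O(\tau^2)$ uniformly in $k$, by Lemma~\ref{lem:local}(i) and $\psi(\theta)=O(\theta^3)$.
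\end{proof}

For the rest of the section, let $I$ be a regular interval for $F$ and \emph{assume that $V_\infty$ is real analytic}. Put $K_n(t)=r^{nD}K_F(r^nt)$, so that $V_n'''=-2K_n'$ on $I$.

\begin{lemma}\label{lem:notriple}
No inner point with $\delta\in r^mI$, $m\ge0$, is a triple point.
\end{lemma}

\begin{proof}
Suppose that $x$ is one, with $\delta(x)=r^mt_*$. Apply Proposition~\ref{prop:K} on $r^nI$, with $N=O(r^{-nD})$ and $E=\{\Phi_wx:r_w=r^{n-m}\}$. By \eqref{eq:copy},
\[
K_n'\ge-C+r^{nD}N_{n-m}\,j(x)\,[t_*].
\]
Letting $n\to\infty$ gives $-V_\infty'''\ge-C+c\,[t_*]$ with $c>0$, which is impossible for a smooth function.
\end{proof}

\subsection{The motion of a corner}
A \emph{path of level $n\ge0$} is a continuous family $(x(t),p(t),q(t))$, indexed by a subinterval of $I$, in which $x(t)$ is an inner corner with
\[
\delta(x(t))=r^nt,\qquad\Pi(x(t))=\{p(t),q(t)\}.
\]
We call $p$ and $q$ the \emph{feet}, and disregard their order. By Lemmas~\ref{lem:local}(ii) and~\ref{lem:notriple}, every inner corner with $\delta\in r^nI$ lies on a locally unique path, obtained by solving $\delta_P=\delta_Q=r^nt$. Along it $x$ is locally Lipschitz, and the feet are continuous because they are unique.

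The \emph{normal} of the foot $p$ is $\nu=(x-p)/|x-p|$. The foot is \emph{sliding} at $t$ if $\nu$ is constant near $t$. Let $e(t)\in\{0,1,2\}$ be the number of feet that are not sliding, and write $\theta(t)=\theta(x(t))$.

\begin{lemma}\label{lem:motion}
Along a path, the feet and their normals are locally Lipschitz, and each normal turns monotonically towards the other. Almost everywhere,
\begin{equation}\label{eq:ode}
|x'|=\frac{r^n}{\cos\theta},\qquad\frac{d\theta}{dt}=-\frac{e}{2t}\tan\theta .
\end{equation}
Each foot has speed at most $r^n\tan\theta$. While it slides, it moves in a fixed direction at exactly this speed.
\end{lemma}

\begin{proof}
Magnify by $r^{-n}$, so that $x=p+t\nu$. Work on a short closed time interval, in coordinates in which $\nu$ is nearly vertical. Near $p$, the lower boundary of $B_{x(t)}$ is the graph of a function $f_t$ with $|f_t'|\le1$ and $f_t''\le C$. Put $f=\min_tf_t$. Then $f$ is Lipschitz, $f''\le C$ as a measure, and locally $F$ has no points above the graph of $f$. So $p(t)$ lies on this graph, and $f_t$ touches $f$ from above there.

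The trace of $p$ is connected. It is therefore the graph of $f$ over an interval $Y$, possibly a point. By Lemma~\ref{lem:flat}, $f$ is affine near almost every point of $Y$. Thus $f''$ is singular in the interior of $Y$, and $f''\le C$ forces $f''\le0$. So $f$ is concave on $Y$, and $\nu(t)$ is a supporting normal of the trace:
\begin{equation}\label{eq:support}
(p(u)-p(t))\cdot\nu(t)\le0 .
\end{equation}
In particular $(p(u)-p(t))\cdot(\nu(u)-\nu(t))\ge0$. Since
\[
(p(u)-p(t))+t\,(\nu(u)-\nu(t))=x(u)-x(t)-(u-t)\nu(u),
\]
both $p$ and $\nu$ are Lipschitz.

At points of differentiability, \eqref{eq:support} gives $p'\perp\nu$. Also $\nu'\perp\nu$, $p'\cdot\nu'\ge0$ and $x'=\nu+p'+t\nu'$. Hence $x'\cdot\nu=1$, and the same holds for the other normal. The two normals make the angle $2\theta$. So $x'$ bisects them, $|x'|=1/\cos\theta$ and $|x'-\nu|=\tan\theta$. The vectors $p'$ and $t\nu'$ are nonnegative multiples of $x'-\nu$, and their sum is $x'-\nu$.

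While the foot slides, $p'=x'-\nu$. It does slide whenever $p(t)$ is interior to a segment of the trace. The remaining points of the trace form a set of length zero, so $p'=0$ at almost every nonsliding time. At such times $\nu$ turns towards the other normal at the rate $\tan\theta/t$. This proves \eqref{eq:ode}.
\end{proof}

\subsection{Summing over paths}
Fix $I_0=[t_0,t_1]\subset I$ with $0<(t_1-t_0)\tan\theta_0\le t_0$. A path is \emph{complete} if it is indexed by $I_0$. Along any path, Lemma~\ref{lem:motion} shows that $x,p,q$ have speed $O(r^n)$ and that $\theta$ changes by a bounded factor. So a path can be continued in both directions within $I_0$, unless it runs into a point that is not inner. Consequently, a corner with $\delta\in r^nI_0$ either lies on a unique complete path of level $n$, or is within $Cr^n$ of $O^c$. By Lemmas~\ref{lem:bdry} and~\ref{lem:local}(i), corners of the second kind contribute $O(r^{n(D-D')})$ to $K_n(t)$.

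Each $\Phi_j$ maps complete paths to complete paths, preserves their angles, and raises the level by $k_j$. Call a complete path \emph{primitive} if it is not such an image. Since the $O_j$ are disjoint, every complete path is $\Phi_w\gamma$ for a unique word $w$ and a unique primitive path $\gamma$. Let $n_\gamma$ be the level of $\gamma$, and put $\bar\theta_\gamma=\theta_\gamma(t_0)$. We claim that
\begin{equation}\label{eq:prim}
\sum_{\gamma\text{ primitive},\ n_\gamma=n}\bar\theta_\gamma\le Cr^{-nD'}.
\end{equation}
Indeed, let $n\ge\max k_j$ and $p(t_0)\in F_j$. Some disc $B_{x(t)}$ must meet $O_j^c$, since otherwise $\Phi_j^{-1}\gamma$ would be a complete path. So $p(t_0)$ is within $Cr^n$ of $O_j^c$, and Lemmas~\ref{lem:bdry} and~\ref{lem:local}(i) apply. For smaller $n$, Lemma~\ref{lem:local}(i) suffices.

From now on $\gamma$ runs through the primitive paths. On $I_0$ we have
\[
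K_n=\sum_{n_\gamma\le n}r^{nD}N_{n-n_\gamma}\,\psi(\theta_\gamma)+O(r^{n(D-D')}).
\]
By \eqref{eq:renewal} and \eqref{eq:prim}, $K_n$ converges uniformly to
\begin{equation}\label{eq:Kinf}
K_\infty=\sum_\gamma a_\gamma\psi(\theta_\gamma),\qquad a_\gamma=a\,r^{n_\gamma D}.
\end{equation}
Moreover $V_\infty'''=-2K_\infty'$ in the interior of $I_0$, so $K_\infty$ is smooth there.

\subsection{Differentiating the sum}
Put $y_\gamma=\sin\theta_\gamma$ and $\vartheta=-t\,d/dt$. Then \eqref{eq:ode} reads $\vartheta y_\gamma=\frac12e_\gamma y_\gamma$. The derivative of $\psi(\arcsin y)$ is $y^2(1-y^2)^{-3/2}$, so
\[
\psi(\arcsin y)=\sum_{l\ge1}b_ly^{2l+1}\qquad\text{with all }b_l>0 .
\]
Let $\psi_k(y)=\sum_{l\ge1}b_l(2l+1)^ky^{2l+1}$.

\begin{prop}\label{prop:diff}
For every $k\ge0$ and almost every $t\in I_0$, with the convention $0^0=1$,
\[
\vartheta^kK_\infty(t)=\sum_\gamma a_\gamma\,\big(e_\gamma(t)/2\big)^k\,\psi_k(y_\gamma(t)).
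\]
\end{prop}

\begin{proof}
The functions $e_\gamma$ may jump infinitely often, so we first estimate how often. Let $\mathcal L_\gamma$ be the collection of maximal sliding intervals of the two feet of $\gamma$, counted separately for each foot. Thus $e_\gamma=2-\sum_{L\in\mathcal L_\gamma}\mathbf 1_L$.

During $L$, a foot traces a segment in $F$ whose length is comparable to $r^{n_\gamma}\bar\theta_\gamma|L|$ and at most $r^{n_\gamma}t_0$. The discs $B_{x(t)}$ show that this segment is exposed, in the sense of Lemma~\ref{lem:dir}. A normal turns monotonically, through less than $\pi$ in total, so different intervals of one foot have different normals. Lemma~\ref{lem:dir} therefore gives
\[
\#\{L\in\mathcal L_\gamma:|L|>u\}\le C\big(1+n_\gamma+|\log\bar\theta_\gamma|+|\log u|\big)^J .
\]
Put $\kappa_\gamma=a_\gamma\bar\theta_\gamma^3$ and integrate over $0<u<\kappa_\gamma$. With \eqref{eq:prim} we obtain
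\begin{equation}\label{eq:sum}
\sum_\gamma\sum_{L\in\mathcal L_\gamma}\min(|L|,\kappa_\gamma)\le C\sum_\gamma(1+n_\gamma)^Jr^{n_\gamma D}\bar\theta_\gamma<\infty .
\end{equation}

We now use induction on $k$. The case $k=0$ is \eqref{eq:Kinf}. Assume the formula for $k$, and let $\eta>0$. By \eqref{eq:sum}, the intervals with $|L|\le\kappa_\gamma$, taken over all $\gamma$, have finite total length. Discard all but finitely many of them, so that the discarded ones have total length less than $\eta$. Keep all other intervals, and let $M_\gamma$ be the number kept for $\gamma$. By \eqref{eq:prim} and \eqref{eq:sum}, $\sum_\gamma\kappa_\gamma(1+M_\gamma)<\infty$.

Define $\tilde e_\gamma$ like $e_\gamma$, using only the kept intervals, and put
\[
g_\gamma=a_\gamma(\tilde e_\gamma/2)^k\psi_k(y_\gamma).
\]
The function $\psi_k(y_\gamma)$ is monotone and at most $C_k\bar\theta_\gamma^3$. So the supremum and the total variation of $g_\gamma$ are at most $C_k\kappa_\gamma(1+M_\gamma)$, which is summable. By Fubini's theorem on series of monotone functions, $\sum g_\gamma$ can be differentiated term by term almost everywhere. Also $\vartheta g_\gamma=a_\gamma(\tilde e_\gamma/2)^k(e_\gamma/2)\psi_{k+1}(y_\gamma)$ almost everywhere.

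Outside the discarded intervals, $\tilde e_\gamma=e_\gamma$ for all $\gamma$, and hence $\sum g_\gamma=\vartheta^kK_\infty$ almost everywhere. Two almost everywhere differentiable functions that agree on a measurable set have the same derivative almost everywhere on it. So the formula for $k+1$ holds outside a set of measure less than $\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}
Let $\Gamma(t)=\frac t2V_\infty'''(t)$. This function is analytic on $(0,\infty)$ and equals $\vartheta K_\infty$ in the interior of $I_0$. By \eqref{eq:Vn}, $\Gamma(t/r)=r^D\Gamma(t)$. Fix an interior point $t$ of $I_0$ at which Proposition~\ref{prop:diff} holds for all $k$. Define a positive measure on $(0,\infty)$ by
\[
m=\sum_{\gamma:\,e_\gamma(t)>0}\ \sum_{l\ge1}a_\gamma b_l\,y_\gamma(t)^{2l+1}\,\lambda_{\gamma l}\,[\lambda_{\gamma l}],\qquad\lambda_{\gamma l}=\tfrac12e_\gamma(t)(2l+1).
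\]
Then $\vartheta^k\Gamma(t)=\int\lambda^k\,dm(\lambda)$ for all $k\ge0$. Since every $b_l$ is positive, \emph{either $m=0$ or $m$ has unbounded support}.

The Taylor series of $u\mapsto\Gamma(t\exp u)$ converges absolutely near $0$. Hence
\[
\Gamma(t\exp u)=\int\exp(-\lambda u)\,dm(\lambda)
\]
for small $|u|$, and then for all $u\ge0$, because both sides are analytic. Replace $u$ by $u+\log(1/r)$ and use the scaling law of $\Gamma$. The uniqueness theorem for Laplace transforms gives $(r^\lambda-r^D)\,dm(\lambda)=0$. So $m$ is concentrated at the single point $D$, and therefore $m=0$.

It follows that $\Gamma\equiv0$, so $V_\infty$ is a nonzero polynomial. By \eqref{eq:Vn}, $2-D$ is then an integer. As $0<D<2$, this means $D=1$, contrary to the hypothesis. \qed

\section{Consequences and examples}\label{sec:cons}

\subsection{Proof of Theorem~\ref{thm:B}}
It suffices to show that $V_\infty$ is not analytic, since a finite sum in \eqref{eq:lattice} is analytic.

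\emph{Case} (a). Apply Lemma~\ref{lem:td} and Theorem~\ref{thm:neck}. If the $F_j$ are disjoint or $D<1$, then $F$ is clearly totally disconnected. Let $D=1$. Mattila \cite{Ma} proved that such a set either lies in a line or meets every $C^1$ curve in a set of $\mathcal H^1$-measure zero. A nontrivial component of $F$ would be a continuum of finite length. It would contain a rectifiable arc, and so meet some $C^1$ curve in positive length. Hence $F$ is totally disconnected in this case too.

In the other two cases we may thus assume $D>1$, and by Theorem~\ref{thm:regular} we need only find a regular interval. We use the following theorem of Ferry \cite{Fe} (see also \cite{Fu}): for compact $X\subset\R^2$, the values of $\delta_X$ at critical points form a Lebesgue null set. If $t$ is not such a value, then semicontinuity and compactness give $\theta_X\le\theta_0<\pi/2$ wherever $\delta_X$ is close to $t$.

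\emph{Case} (b). We first show that there are only finitely many maps $\Phi_u^{-1}\Phi_v$ with $u,v\in\W(r^n)$ and $\dist(F_u,F_v)\le4r^n$. Suppose that $F_u$ and $F_v$ are disjoint. Let $k<n$ be the last index for which the prefixes of $u$ and $v$ in $\W(r^k)$ have intersecting pieces. The prefixes in $\W(r^{k+1})$ are at most one letter longer, so they have finitely many relative positions. Their pieces are disjoint, hence at distance at least $cr^k$. Thus $n-k$ is bounded, which proves the assertion.

Now let $\delta(x)\in r^n[1,2]$, and choose $u\in\W(r^n)$ such that $F_u$ meets $\Pi(x)$. Then $\Pi(x)$ lies in the union of the pieces $F_v$, $v\in\W(r^n)$, within distance $4r^n$ of $F_u$. After magnification by $r^{-n}$, this union is congruent to one of finitely many compact sets. Choose $t\in(1,2)$ that is a critical value for none of them. A small interval about $t$ is regular.

\emph{Case} (c). Let $U$ be the given open set, and put $Y=\partial U\cup\bigcup_j\Phi_j\partial U\subset F$. For $x\notin F$, let $w$ be the longest word with $x\in\Phi_wU$, or the empty word if $x\notin U$. We have $F\subset\overline U$ and $F\cap\Phi_wU\subset\bigcup_j\Phi_{wj}\overline U$. So every segment from $x$ to $F$ meets $\Phi_wY$, and $\Pi(x)=\Pi_{\Phi_wY}(x)$. With $y=\Phi_w^{-1}x$ this gives $\theta(x)=\theta_Y(y)$ and $\delta(x)=r_w\delta_Y(y)$. If $\delta(x)\le2$, then $\delta_Y(y)\le C$.

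Locally, $Y$ is a finite union of rays from one point. Such a cone has no critical points: with the vertex at $0$, every nearest point $p$ to $y$ satisfies $(y-p)\cdot y=|y-p|^2>0$. Its angle function is dilation invariant, and vanishes in directions close to the rays. Hence $\theta_Y\le\theta_0<\pi/2$ wherever $\delta_Y$ is small. Only finitely many other scales $r^m$ occur. Choose $t\in(1,2)$ such that none of the corresponding numbers $r^mt$ is a critical value of $\delta_Y$. A small interval about $t$ is regular. \qed

\subsection{Dusts}
Case (a) covers the Cantor dusts and $n$-flake dusts of \cite{FL1,FL2} for every ratio at which the pieces are disjoint. In particular it proves the conjecture stated in \cite{FL1}.

\subsection{Carpets and curves}
Let $\Lambda$ be a lattice in $\R^2$ and $b\ge2$ an integer. Let $\Phi_j(x)=(M_jx+v_j)/b$, where $v_j\in\Lambda$ and $M_j$ is an orthogonal map preserving $\Lambda$. For words of equal length, $\Phi_u^{-1}\Phi_v$ lies in the discrete isometry group of $\Lambda$, so the system is of finite type. If it satisfies the open set condition and $D$ is not an integer, then $F$ is not Minkowski measurable. This includes the Koch curve, the Vicsek cross, and all square carpets of noninteger dimension, whatever the pattern of retained squares.

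\subsection{Products of Cantor sets}
Let $\mathcal C$ be a central Cantor set and $F=\mathcal C^d$. If $x_1$ is the midpoint of a gap of $\mathcal C$ and $z\in\mathcal C^{d-1}$, then $(x_1,z)$ is a neck as soon as it is inner. A small gap near a point of $F\cap O$ thus gives a set of necks of one radius with dimension $(d-1)\dim\mathcal C$. By Theorem~\ref{thm:neck}, $F$ is not Minkowski measurable if $(d-1)\dim\mathcal C>d-3$. This holds for every ratio when $d\le3$, and for the middle-third set when $d\le6$.

\section{Some remarks on what remains}\label{sec:remarks}

\begin{remark}
A planar counterexample to Lapidus's conjecture would have $1<D<2$, would be of infinite type, and would have neither a neck nor a regular interval. We have not excluded such a set. Without a regular interval, holes of the $\e$-neighbourhood may close at a dense set of radii modulo scaling. The resulting jumps of $V''$ have the sign opposite to those caused by mergers, so the proof of Lemma~\ref{lem:notriple} does not apply.
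\end{remark}

\begin{remark}
Theorem~\ref{thm:tube} holds in every dimension. For $d\ge3$, however, we prove that oscillating terms are present only when there are enough necks for Theorem~\ref{thm:neck} to apply.
\end{remark}

\appendix
\section{Exposed arcs of planar self-similar sets}\label{app}

Here $F\subset\R^2$ satisfies the open set condition. The lattice assumption is not used.

\begin{lemma}\label{lem:flat}
Let $f$ be a Lipschitz function on an open interval whose graph lies in $F$. Suppose that, in some neighbourhood of the graph, $F$ has no points above it. Then $f$ is affine in a neighbourhood of almost every point.
\end{lemma}

\begin{proof}
Otherwise the exceptional set has a density point $s_0$ at which $f$ is differentiable. Magnify about $(s_0,f(s_0))$ by factors $1/\rho_k\to\infty$. The magnified functions $f_k$ converge locally uniformly to a linear function, with graph $\ell$.

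Boundedly many pieces $F_w$ with $w\in\W(\rho_k)$ meet the graph over $[s_0-\rho_k,s_0+\rho_k]$. Along a subsequence, their magnifications are $g_{k,1}F,\dots,g_{k,N}F$, where the similarities $g_{k,i}$ converge to similarities $g_i$. Each $g_iF$ lies on or below $\ell$. These sets are closed. By shrinking an interval $N$ times, we find a nondegenerate closed interval $Y\subset(-1,1)$ such that, for each $i$, the part $\ell_Y$ of $\ell$ over $Y$ is either contained in $g_iF$ or disjoint from it.

Let $k$ be large. Pieces of the second kind miss the graph of $f_k$ over $Y$. A piece of the first kind contains the segment $g_{k,i}g_i^{-1}\ell_Y$, and lies on or below the line through it. This segment extends over the middle half $Y'$ of $Y$. Over $Y'$, the graph of $f_k$ is covered by the pieces of the first kind, and none of their segments lies above it. So on $Y'$ the function $f_k$ is the maximum of finitely many affine functions. The exceptional set therefore meets the interior of $s_0+\rho_kY'$ in a finite set, contradicting the choice of $s_0$.
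\end{proof}

Call a segment in $F$ \emph{exposed}, with unit normal $\nu$, if the open square erected on it in the direction $\nu$ misses $F$.

\begin{lemma}\label{lem:dir}
The normals of exposed segments of length at least $\ell$ take at most $C(1+|\log\ell|)^J$ values.
\end{lemma}

\begin{proof}
We may assume $\ell\le1$ and pass to a subsegment of length $\ell$. Take $\rho=c\ell$ so small that the pieces $F_w$ with $w\in\W(\rho)$ have diameter less than $\ell/3$. Boundedly many of them meet the middle third of the segment, and these lie in the closed half-plane opposite to $\nu$. They cover the middle third, so one of them meets it in a set of diameter at least $c\ell$. Let $M_w$ be the orthogonal part of the corresponding map $\Phi_w$. Then the convex hull of $F$ has an edge of length at least $c$ with outer normal $M_w^{-1}\nu$. There are only finitely many such edges.

The word $w$ has length $O(1+|\log\ell|)$. Write each $M_j$ as a rotation by an angle $\alpha_j$, possibly composed with one fixed reflection. Then $M_w$ is a rotation by $\sum_jm_j\alpha_j$ with integers $|m_j|\le|w|$, possibly composed with that reflection. This leaves $O((1+|\log\ell|)^J)$ possibilities.
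\end{proof}

\end{document}
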